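\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\HK}{\mathcal K}
\newcommand{\HM}{\mathcal M}
\newcommand{\HE}{\mathcal E}
\newcommand{\HF}{\mathcal F}
\newcommand{\HU}{\mathcal U}
\newcommand{\HD}{\mathcal D}
\newcommand{\HB}{\mathcal B}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Local Dirichlet integrals beyond finite rank]{Higher order local Dirichlet integrals and defect operators of infinite rank}
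\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Gu and Richter showed that if the shift $T$ on a scalar-valued de Branges--Rovnyak space is an $N$-isometry and $\Delta=T^*T-I$ has finite rank, then the norm is given by a finite sum of higher order local Dirichlet integrals. We prove such a representation, with an integral in place of the sum, for every expansive $N$-isometry of any multiplicity for which $\Delta$ is compact and its eigenvalues satisfy $\liminf n^{-1}\prod_{k\le n}(1+\lambda_k)=0$. For every $N\ge3$ this growth condition is best possible. In finite multiplicity we give a necessary and sufficient condition for the representation, with no hypothesis on the size of $\Delta$. We also show that expansive $N$-isometries of finite multiplicity have a Wold decomposition for every $N$, and we extend the formula for the mate to infinite rank.
\end{abstract}

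\maketitle
\tableofcontents

\section{Introduction}

Write $\D$ for the open unit disc and $\T$ for its boundary. All Hilbert spaces are complex and separable. A contractive analytic function $B:\D\to\HB(\mathcal G,\HE)$ determines the de Branges--Rovnyak space $\HH(B)\subseteq H^2(\HE)$, whose reproducing kernel is
$$K^B_\alpha(z)=\frac{I-B(z)B(\alpha)^*}{1-z\overline\alpha}.$$
An operator $T\in\HB(\HH)$ is \emph{expansive} if $\Delta=T^*T-I\ge0$, and \emph{analytic} if $\bigcap_nT^n\HH=(0)$. We call $\dim\ker T^*$ its \emph{multiplicity}. Up to unitary equivalence, the analytic expansive operators are the bounded shifts $(M_z,\HH(B))$ with $B(0)=0$, see \cite[Theorem 4.6]{LGR}. As in \cite{AS}, $T$ is an \emph{$N$-isometry} if
$$\beta_N(T)=\sum_{k=0}^N(-1)^{N-k}\binom NkT^{*k}T^k=0,$$
and it is a \emph{strict} one if also $\beta_{N-1}(T)\neq0$.

Let $w\in\T$, $m\in\N$ and $h\in H^2$. There is at most one way to write $h=r+(z-w)^mg$ with $g\in H^2$ and $r$ a polynomial of degree $<m$. The local Dirichlet integral of order $m$ is $D^m_w(h)=\|g\|^2_{H^2}$, and it is infinite if there is no such decomposition. Luo, Gu and Richter introduced these integrals and proved the following (\cite[Theorems 1.4 and 1.5]{LGR}). Suppose that $\HE=\C$, $B(0)=0$, $T=(M_z,\HH(B))$ is bounded, and $\Delta$ has finite rank. Then $T$ is never a strict $(2m+1)$-isometry, and it is a $2m$-isometry if and only if
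\begin{equation}\label{LGRnorm}
\|f\|^2_{\HH(B)}=\|f\|^2_{H^2}+\sum_{i,j}D^m_{w_j}(p_{ij}f)
\end{equation}
for finitely many points $w_j\in\T$ and polynomials $p_{ij}$ of degree $<m$.

The finite rank case was studied further by Gu and Luo \cite{GL} and by Luo and Rydhe \cite{LR}. For $m=1$ no rank assumption is needed. The analytic two-isometries are the shifts on the spaces $D(\mu)$, whose norms in the scalar case are integrals of $D^1_w(f)$, see \cite{Ri,RS,Ol}. For higher orders and infinite rank there are models of a different kind. Rydhe \cite{Ry} describes cyclic $N$-isometries by tuples of distributions subject to an implicit condition of allowability. Ghara, Gupta and Reza \cite{GGR} use weighted Dirichlet integrals to model the operators that satisfy a further family of operator inequalities. In this paper we determine how far the description by local Dirichlet integrals extends.

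We first define the spaces. Let $\mu$ be a finite positive Borel measure on $\T$ and let $\HU=L^2(\mu,\ell^2)$. A function $h\in H^2(\HU)$ has components $h_{iw}\in H^2$, defined for $i\in\N$ and $\mu$-a.e.\ $w$. Let $p$ be a polynomial of degree $<m$ with coefficients in $\HB(\HE,\HU)$. For $f\in H^2(\HE)$ set
\begin{equation}\label{norm}
\|f\|^2=\|f\|^2_{H^2(\HE)}+\int_\T\sum_iD^m_w\big((pf)_{iw}\big)\,d\mu(w).
\end{equation}
We write $\HD^m(\mu,p)$ for the closure of the $\HE$-valued polynomials in this norm. If $\HE=\C$, then $p$ is a measurable family of scalar polynomials $p_{iw}$ of degree $<m$ with $\int\sum_i\|p_{iw}\|^2_{H^2}\,d\mu<\infty$. In that case $m$ polynomials at each point suffice (Remark \ref{scalar}), and the norm reads
\begin{equation}\label{scalarnorm}
\|f\|^2=\|f\|^2_{H^2}+\int_\T\sum_{i=1}^mD^m_w(p_{iw}f)\,d\mu(w).
\end{equation}

If $\Delta$ is compact, then $\lambda_1\ge\lambda_2\ge\cdots$ denote its positive eigenvalues, repeated according to multiplicity and followed by zeros if the rank is finite. Our main theorem is the following.

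\begin{theorem}\label{main}
Let $T$ be an expansive $N$-isometry, $N\ge2$, and let $m=\lfloor N/2\rfloor$. Suppose that $\Delta$ is compact and
\begin{equation}\label{growth}
\liminf_{n\to\infty}\ \frac1n\prod_{k=1}^n(1+\lambda_k)=0.
\end{equation}
Then $T$ is a $2m$-isometry, and $T$ is unitarily equivalent to the direct sum of a unitary operator and $(M_z,\HD^m(\mu,p))$ for some $\mu$ and $p$, with $\HE=\ker T^*$. If $T=(M_z,\HH(B))$ and $B(0)=0$, then $\HH(B)=\HD^m(\mu,p)$ with equality of norms.

For every $N\ge3$ there is an analytic expansive strict $N$-isometry of multiplicity one with $\prod_{k=1}^n(1+\lambda_k)=O(n)$ which has no such representation for any $m$.
\end{theorem}

Either summand may be absent. Condition \eqref{growth} holds if $\Delta$ is of trace class, and more generally if $\limsup n\lambda_n<1$. For comparison, we will see that $\lambda_n=O(1/n)$ for \emph{every} expansive $N$-isometry of finite multiplicity, and that the counterexamples satisfy $\limsup n\lambda_n\le1$.

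So the rank assumption of \cite{LGR} cannot simply be deleted, and one may ask what the obstruction is. For an $N$-isometry we have $T^{*n}T^n=\sum_{j<N}\binom nj\beta_j(T)$. Hence the operator polynomial
$$\Delta(s)=\sum_{j=0}^{N-2}\binom sj\beta_{j+1}(T)$$
satisfies $\Delta(n)=T^{*n}\Delta T^n$ for $n=0,1,\dots$. Expansivity says that $\Delta(s)\ge0$ at these integers. The representation corresponds to positivity on the whole line.

\begin{theorem}\label{criterion}
Let $m\in\N$, $\dim\HE<\infty$, $B(0)=0$, and suppose that $T=(M_z,\HH(B))$ is bounded. The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is a $2m$-isometry and $\Delta(s)\ge0$ for all $s\in\R$,
\item[(b)] $\HH(B)=\HD^m(\mu,p)$ with equality of norms, for some $\mu$ and $p$.
\end{enumerate}
Every space $\HD^m(\mu,p)$ with $\dim\HE<\infty$ occurs in this way, and it consists of all $f\in H^2(\HE)$ for which \eqref{norm} is finite.
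\end{theorem}

For $m=1$ the polynomial $\Delta(s)$ is constant, and we recover the known theorem on two-isometries.

Neither theorem assumes that the polynomials are dense. Shimorin \cite{Sh} asked whether an expansive operator with $\beta_N(T)\le0$ must have a \emph{Wold decomposition}
$$\HH=\bigcap_nT^n\HH\ \oplus\ [\ker T^*]_T,$$
where $[\,\cdot\,]_T$ denotes the generated invariant subspace. Kujur \cite{Ku} found $4$-isometric counterexamples and Suciu \cite{Su} found $3$-isometric ones. Suciu also proved that the answer is positive for $N=3$ and finite multiplicity. By combining his determinant argument with an eigenvalue count we obtain the result that we need.

\begin{theorem}\label{wold}
Let $T$ be an expansive $N$-isometry such that $\Delta$ is compact and
\begin{equation}\label{loggrowth}
\liminf_{n\to\infty}\ \frac1{\log n}\sum_{k=1}^n\lambda_k<\infty.
\end{equation}
Then $T$ has a Wold decomposition. The hypotheses on $\Delta$ are satisfied whenever $\dim\ker T^*<\infty$.
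\end{theorem}

Finally, let $\HE=\C$. The \emph{mate} of $B$, if it exists, is the outer function $a$ with $a(0)>0$ and $|a|^2+\|B\|^2=1$ a.e.\ on $\T$. In finite rank it exists whenever the shift is bounded \cite{AM}, and for the norms \eqref{LGRnorm} it is computed in \cite[Theorem 1.5]{LGR}. That formula extends as follows.

\begin{theorem}\label{mate}
Let $\HE=\C$, let $\HH(B)=\HD^m(\mu,p)$ with equality of norms, and set
$$W(\zeta)=1+\int_\T\sum_i\frac{|p_{iw}(\zeta)|^2}{|\zeta-w|^{2m}}\,d\mu(w),\qquad\zeta\in\T.$$
Then $B$ has a mate if and only if $\log W\in L^1(\T)$, and this holds if and only if $\Delta$ is of trace class. In that case $|a|^{-2}=W$ a.e.\ on $\T$, and $\det T^*T=a(0)^{-2}$.
\end{theorem}

For instance, $\Delta$ is of trace class for every $p$ and every $\mu$ carried by the middle thirds Cantor set, because $W(\zeta)\le1+C\operatorname{dist}(\zeta,\operatorname{supp}\mu)^{-2m}$.

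Section 2 collects estimates for orbits, and Theorem \ref{wold} is proved in Section 3. In Section 4 we show that \eqref{growth} forces $\Delta(s)\ge0$ on $\R$. Section 5 converts this positivity into a factorization of $\Delta$, from which we obtain the representations in Section 6. Theorem \ref{mate} is proved in Section 7, and Section 8 contains the counterexamples.

\section{Preliminaries}

In Sections 2--4, $T$ is an expansive $N$-isometry with $N\ge2$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\HE=\ker T^*$ and $L=(T^*T)^{-1}T^*$. Then $LT=I$, $I-TL=P_\HE$, and $\|x\|^2\ge\|P_\HE x\|^2+\|Lx\|^2$. Therefore
$$Vx(z)=\sum_{n\ge0}z^nP_\HE L^nx$$
defines a contraction $V:\HH\to H^2(\HE)$ with $VT=M_zV$ and $\ker V=\bigcap_nT^n\HH$. We use the following known facts.
\begin{itemize}
\item The space $\bigcap_nT^n\HH$ reduces $T$ to a unitary operator \cite[Proposition 3.4]{Sh}. Since $\Delta(s)$ vanishes on it, we may assume in Sections 3 and 4 that $T$ is analytic.
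\item If $T$ is analytic, then $V$ is a unitary map onto a space $\HH(B)$ with $B(0)=0$ \cite[Theorem 4.6 and its proof]{LGR}.
\item If $T=(M_z,\HH(B))$ and $B(0)=0$, then $\ker T^*$ is the space of constant functions and $L$ is the backward shift \cite[Section 5]{LGR}.
\end{itemize}

We write $\Gram$ for the Gram determinant. If $x_1,\dots,x_k$ is a basis of $\HF\subseteq\HH$ and $\Delta_\HF$ is the compression of $\Delta$ to $\HF$, then
\begin{equation}\label{gram}
\Gram(Tx_1,\dots,Tx_k)=\det(I+\Delta_\HF)\Gram(x_1,\dots,x_k).
\end{equation}
For compact $\Delta$ the min-max principle shows that the $j$-th eigenvalue of $\Delta_\HF$ is at most $\lambda_j$.

The polynomial identity
\begin{equation}\label{cov}
\Delta(s+1)=T^*\Delta(s)T
\end{equation}
holds for $s\in\N$, hence for all $s$. We define a seminorm on $\HH$ by
$$\|x\|_*^2=\sum_{j=0}^{N-2}\la\Delta(j)x,x\ra=\|T^{N-1}x\|^2-\|x\|^2.$$

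\begin{lemma}\label{orbits}
For $x,y\in\HH$, $s\in\R$, $q\in\N$ and integers $n\ge0$ we have
\begin{enumerate}
\item[(a)] $|\la\Delta(s)x,y\ra|\le C(1+|s|)^{N-2}\|x\|_*\|y\|_*$ and $c\|x\|_*\le\|Tx\|_*\le C\|x\|_*$,
\item[(b)] $\|x\|_*^2+\la\Delta T^nx,T^nx\ra\le\frac C{n+1}\|T^nx\|^2$,
\item[(c)] $\|T^{qn}x\|^2\le C_q\|T^nx\|^2$,
\item[(d)] $\|T^nx\|^2-\|x\|^2\le C(\|T^{2n}x\|^2-\|T^nx\|^2)$, if $n\ge N$.
\end{enumerate}
The constants do not depend on $x,y,s$ or $n$.
\end{lemma}

\begin{proof}
The first part of (a) follows from Lagrange interpolation at $0,\dots,N-2$ and the Cauchy--Schwarz inequality for the positive operators $\Delta(j)$. The second part follows from the first and \eqref{cov}.

Let $n\ge N$, and let $\Psi$ be a polynomial of degree $<N$ with $|\Psi|\le M$ at the integers $k,\dots,k+n$. Interpolation at the nodes $k+j\lfloor n/N\rfloor$, $0\le j<N$, gives
$$|\Psi(s)|+n|\Psi'(s)|\le C_qM\qquad\text{for }|s-k|\le qn.$$
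Let $\Phi$ be the polynomial with $\Phi(j)=\|T^jx\|^2$. It is nondecreasing on the nonnegative integers. The choice $\Psi=\Phi$, $k=0$ proves (b) and (c). The choice $\Psi=\Phi-\Phi(n)$, $k=n$, $s=0$ proves (d). For $n<N$, parts (b) and (c) hold because $T$ is bounded and expansive.
\end{proof}

\section{Expansive $N$-isometries, the Wold decomposition}

Assume that $T$ is analytic and $\Delta$ is compact. Then $T^{*n}T^n-I$ is positive and compact. Let $\gamma_1(n)\ge\gamma_2(n)\ge\cdots$ be the eigenvalues of $T^{*n}T^n$ that exceed $1$, followed by ones if necessary. Let $\kappa(n)$ be the number of those that exceed $2$, and put
$$\Lambda(n)=\sum_{k=1}^{\kappa(n)}\log\gamma_k(n).$$
The proof of the first lemma is an adaptation of Suciu's proof of \cite[Theorem 2.2]{Su}.

\begin{lemma}\label{lower}
If $[\HE]_T\ne\HH$, then $\Lambda(n)/n\to\infty$.
\end{lemma}

\begin{proof}
Let $\HM=\HH\ominus[\HE]_T$. The space $[\HE]_T$ is invariant for $T$ and $L$, and it contains the range of $I-TL$. Hence the contraction $R=P_\HM L|\HM$ is the inverse of $P_\HM T|\HM$. Moreover, $P_\HM T^tR^t=I_\HM$ for $t\ge0$, and $R^*=L^*|\HM$.

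Suppose that $RR^*=I$. Since $LL^*=(T^*T)^{-1}\le I$, we get $T^*Tx=x$ and $L^*x=Tx$ for $x\in\HM$. Then $T\HM=R^*\HM=\HM$, which contradicts analyticity. Thus there is $0\ne y\in\HM$ with $y\otimes y\le I-RR^*$.

Fix $q\ge2$. For given $n$ let $X$ be the square root of the positive part of $T^{*n}T^n-2I$. It has finite rank, and $T^{*n}T^n\le2I+X^2$. Define
$$X_t=XR^t:\HM\to\HH,\qquad d_t=\det(I+X_tX_t^*).$$
We have $X_{t+1}X_{t+1}^*\le X_tX_t^*-X_ty\otimes X_ty$. Hence $1\le d_{t+1}\le d_t\le d_0\le e^{\Lambda(n)}$, and
\begin{equation}\label{ratio}
\begin{split}
\frac{d_{t+1}}{d_t}&\le1-\la(I+X_tX_t^*)^{-1}X_ty,X_ty\ra\\
&=1-\|y\|^2+\la(I+X_t^*X_t)^{-1}y,y\ra.
\end{split}
\end{equation}
Let $\varepsilon_n$ be the norm of the projection of $y$ onto $T^n\HH$. By analyticity $\varepsilon_n\to0$. For $n\le t\le qn$ and $x\in\HM$, Lemma \ref{orbits}(c) gives
\begin{align*}
|\la x,y\ra|^2=|\la T^tR^tx,y\ra|^2&\le C_q\varepsilon_n^2\|T^nR^tx\|^2\\
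&\le2C_q\varepsilon_n^2\la(I+X_t^*X_t)x,x\ra.
\end{align*}
Taking $x=(I+X_t^*X_t)^{-1}y$, we see that the last term in \eqref{ratio} is at most $2C_q\varepsilon_n^2$. For large $n$ it follows that $d_{t+1}/d_t\le e^{-\|y\|^2/2}$ for $n\le t<qn$. Thus $\Lambda(n)\ge(q-1)n\|y\|^2/2$ for large $n$, and $q$ was arbitrary.
\end{proof}

\begin{lemma}\label{upper}
If \eqref{loggrowth} holds, then $\liminf\Lambda(n)/n<\infty$.
\end{lemma}

\begin{proof}
Let $n\ge N$, and let $\HF$ be the span of the eigenvectors of $T^{*n}T^n$ with eigenvalue $>2$. For $x\in\HF$ we have $\|T^nx\|^2\le2(\|T^nx\|^2-\|x\|^2)$. By Lemma \ref{orbits}(d) there is $\delta>0$, independent of $n$, such that $\|T^{2n}x\|^2\ge e^{2\delta}\|T^nx\|^2$ on $\HF$. We compare Gram determinants and use \eqref{gram} to get
$$2\delta\kappa(n)\le\sum_{t=n}^{2n-1}\log\det(I+\Delta_{T^t\HF})\le\sum_{t=n}^{2n-1}\tr\Delta_{T^t\HF}.$$
Let $\nu(n)$ be the number of $k$ with $\lambda_k>\delta/n$. Each compression in this sum has $\kappa(n)$ eigenvalues. At most $\nu(n)$ of them exceed $\delta/n$, and by Lemma \ref{orbits}(b) none exceeds $C/n$. Thus $2\delta\kappa(n)\le\delta\kappa(n)+C\nu(n)$, so that
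$$\kappa(n)\le C\nu(n),\qquad n\ge N.$$

Lemma \ref{orbits}(c) and the min-max principle give $\gamma_k(2n)\le C_2\gamma_k(n)$, and therefore $\Lambda(2n)\le\Lambda(n)+C\kappa(2n)$. The numbers $a_j=2^{-j}\Lambda(2^j)$ thus satisfy $a_j\le\frac12a_{j-1}+C2^{-j}\nu(2^j)$ for large $j$. Summation yields
\begin{equation}\label{sumaj}
\sum_{j=0}^Ja_j\le C+C\sum_{j=0}^J2^{-j}\nu(2^j)\le C+C\sum_{\lambda_k>\delta2^{-J}}\lambda_k.
\end{equation}
By hypothesis there are $M$ and arbitrarily large $n$ with $\sum_{k\le n}\lambda_k\le M\log n$. For such $n$ let $J=\lfloor\frac12\log_2n\rfloor$. If $n$ is large, then $\lambda_n\le M(\log n)/n\le\delta2^{-J}$. The last sum in \eqref{sumaj} is then at most $M\log n\le CJ$. Hence $a_j$ does not tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wold}]
The first assertion follows by applying the two lemmas to the analytic part of $T$. If $d=\dim\ker T^*<\infty$, then $T^n\HH$ has codimension $dn$. By Lemma \ref{orbits}(b) the compression of $\Delta$ to this space has norm at most $C/(n+1)$. So $\Delta$ is compact and $\lambda_{dn+1}\le C/(n+1)$, which implies \eqref{loggrowth}.
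\end{proof}

\section{Expansive $N$-isometries, positivity on the real line}

Write $\Pi_k=\prod_{j=1}^k(1+\lambda_j)$.

\begin{theorem}\label{threshold}
Suppose that $\Delta$ is compact and that $\Delta(s_0)\not\ge0$ for some $s_0\in\R$. Then there is $c>0$ such that $\Pi_k\ge ck$ for all $k$.
\end{theorem}

We begin by showing that a negative value of $\Delta(s)$ produces bounded point evaluations.

\begin{lemma}\label{bpe}
Suppose that $\la\Delta(s_0)x,x\ra<0$ for some $s_0\in\R$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] there is $C$ such that $|f(0)|\le C\|f(T)x\|_*$ for all polynomials $f$,
\item[(ii)] for every $w\in\T$ there is $C_w$ such that $|f(w)|\le C_w\|f(T)x\|_*$ for all polynomials $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equip the set of vectors $f(T)x$ with $\|\cdot\|_*$, factor out the null vectors, and complete. Call the resulting Hilbert space $\HK$, and let $\xi$ be the class of $x$. By Lemma \ref{orbits}(a), $T$ induces an operator $S\in\HB(\HK)$ that is bounded below, and the form of $\Delta(s)$ is represented by a polynomial $A(s)=\sum_ls^lA_l$ with coefficients in $\HB(\HK)$. We have
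$$A(s+1)=S^*A(s)S,\qquad A(0)\ge0,\qquad\sum_{j=0}^{N-2}A(j)=I.$$

Assume that (i) fails. Then there are polynomials $f_n$ with $f_n(0)=1$ and $f_n(S)\xi\to0$. So the cyclic vector $\xi$ lies in the closed subspace $S\HK$, and $S$ is invertible. For all $n\in\Z$ we have $S^{*n}S^n=\sum_jA(j+n)$, so $\|S^n\|$ grows at most polynomially in $|n|$. Therefore $f(S)=\sum_{n\in\Z}\hat f(n)S^n$ is defined for $f\in C^\infty(\T)$ and depends continuously on $f$. For the same reason there are distributions $u_l$ on $\T$ with $u_l(z^n)=\la A_l\xi,S^{-n}\xi\ra$. For $j,k\in\Z$,
$$\la A(s)S^j\xi,S^k\xi\ra=\la A(s+j)\xi,S^{k-j}\xi\ra=\sum_l(s+j)^lu_l(z^{j-k}).$$
With $z=e^{it}$ and $\partial=-i\,d/dt$ this gives
\begin{equation}\label{local}
\la A(s)f(S)\xi,f(S)\xi\ra=\sum_lu_l\big(\overline f\,(\partial+s)^lf\big),\qquad f\in C^\infty(\T).
\end{equation}

Fix $w\in\T$, and let $f\in C^\infty(\T)$ vanish near $w$. Using a branch of $z^{s_0}$ on $\T\setminus\{w\}$ we obtain a smooth function $h=z^{s_0}f$, and $\overline h\,\partial^lh=\overline f(\partial+s_0)^lf$. By \eqref{local},
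$$\la A(s_0)f(S)\xi,f(S)\xi\ra=\la A(0)h(S)\xi,h(S)\xi\ra\ge0.$$
Since $\la A(s_0)\xi,\xi\ra<0$, the vector $\xi$ is not in the closure of the space of all such $f(S)\xi$. Choose $\eta$ orthogonal to this space with $\la\xi,\eta\ra\ne0$. Then $f\mapsto\la f(S)\xi,\eta\ra$ is a nonzero distribution supported at $w$. If $j$ is its order, then there is $b\ne0$ such that $\la(S-w)^jf(S)\xi,\eta\ra=bf(w)$ for all $f$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
We may assume that $T$ is analytic. Choose a unit vector $x$ with $\la\Delta(s_0)x,x\ra<0$. Let $g$ be the scalar outer function with $|g|=\|Vx\|_\HE$ a.e.\ on $\T$. Then
\begin{equation}\label{hardy}
\|gf\|_{H^2}\le\|T^nf(T)x\|
\end{equation}
for all $n\ge0$ and all polynomials $f$. In particular the vectors $T^jx$ are linearly independent. Put $G(n,k)=\Gram(T^nx,\dots,T^{n+k-1}x)$. By \eqref{gram} we have $G(n+1,k)\le\Pi_kG(n,k)$. Also $G(0,k+1)\le\|x\|^2G(1,k)\le\Pi_kG(0,k)$. Since $\Pi_k$ is nondecreasing and at least $1$, it follows that
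\begin{equation}\label{Gupper}
G(n,k)\le\Pi_k^{\,n+k}.
\end{equation}
We now bound $G$ from below in the two cases of Lemma \ref{bpe}.

Suppose that (i) holds. By Lemma \ref{orbits}(b), $\|T^jf(T)x\|^2\ge c(j+1)$ whenever $f(0)=1$. A Gram determinant is the product of the squared distances from each vector to the span of the later ones. Hence $G(0,k)\ge c^kk!$, and \eqref{Gupper} gives $\Pi_k\ge ck/e$.

Suppose that (ii) holds. The sets
$$\{w\in\T:|f(w)|\le M\|f(T)x\|_*\text{ for all polynomials }f\}$$
are closed and increase to $\T$ as $M\to\infty$. Fix one of them, $E$, with normalized measure at least $3/4$. Let $k\ge2$ and $n=\lfloor k/2\rfloor$. Let $e_1,\dots,e_k$ be an orthonormal basis of the polynomials of degree $<k$ for the norm $\|T^nf(T)x\|$. By Lemma \ref{orbits}(b), evaluation at any $w\in E$ has squared norm at most $C/n$, that is,
$$\sum_{i=1}^k|e_i(w)|^2\le C/n,\qquad w\in E.$$
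Let $\phi$ be outer with $|\phi|=n$ on $E$ and $|\phi|=1$ elsewhere, so that $|\phi(0)|\ge n^{3/4}$. By \eqref{hardy},
$$\sum_{i=1}^k\|\phi ge_i\|^2_{H^2}\le k+n^2\,\frac Cn\,\|g\|^2_{H^2}\le Ck.$$
Hadamard's inequality and the inequality of the means show that the Gram determinant of $\phi ge_1,\dots,\phi ge_k$ in $H^2$ is at most $C^k$. By a change of basis this determinant equals
$$\frac{\Gram(\phi g,z\phi g,\dots,z^{k-1}\phi g)}{G(n,k)}\ge\frac{|\phi(0)g(0)|^{2k}}{G(n,k)}.$$
Thus $G(n,k)\ge(cn^{3/2})^k$. Since $n+k\le3k/2$, inequality \eqref{Gupper} gives $\Pi_k\ge c^{2/3}n$.
\end{proof}

\section{A factorization of the defect operator}

The next theorem replaces the decomposition $\Delta=\sum_j\Delta_j$ with $(T^*-\overline w_j)^m\Delta_j=0$ from \cite[Theorem 1.4]{LGR}, which corresponds to a unitary $U$ with finite spectrum. The use of spectral factorization to produce Jordan type models goes back to Helton \cite{He} and Ball and Helton \cite{BH}. For $3$-isometries, a lifting criterion in terms of positivity on the line is due to McCullough and Russo \cite{MR}.

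\begin{theorem}\label{factor}
For $T\in\HB(\HH)$ and $m\in\N$ the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is a $2m$-isometry and $\Delta(s)\ge0$ for all $s\in\R$,
\item[(b)] there are a unitary $U$ on a Hilbert space $\HU$ and $Y\in\HB(\HH,\HU)$ with
\begin{equation}\label{jordan}
\Delta=Y^*Y,\qquad\sum_{j=0}^m\binom mj(-U)^{m-j}YT^j=0.
\end{equation}
\end{enumerate}
\end{theorem}

We will use Rosenblum's operator Fej\'er--Riesz theorem (\cite{Ro}, see also \cite{DR}). A trigonometric polynomial of degree $\le n$ with coefficients in $\HB(\HK)$ that is nonnegative on $\T$ equals $G^*G$ there, where $G$ is an analytic polynomial of degree $\le n$ and the closure of $GH^2(\HK)$ is $H^2(\HU)$ for a subspace $\HU\subseteq\HK$.

To transfer this to the upper half plane $\C_+$, put $\zeta=(s-i)/(s+i)$. Call a $\HB(\HK,\HU)$-valued polynomial $F$ of degree $<m$ \emph{outer} if multiplication by $(s+i)^{1-m}F(s)$ maps $H^2(\C_+,\HK)$ onto a dense subspace of $H^2(\C_+,\HU)$. If $A(s)$ is a polynomial of degree $\le2m-2$ that is nonnegative on $\R$, then $(1+s^2)^{1-m}A(s)$ is a trigonometric polynomial in $\zeta$ of degree $<m$. Hence $A=F^*F$ on $\R$ with $F$ outer. If $F_1,F_2$ are outer and $F_1^*F_1=F_2^*F_2$ on $\R$, then
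$$(s+i)^{1-m}F_1h\mapsto(s+i)^{1-m}F_2h$$
extends to a unitary on $H^2(\C_+,\HU)$ that commutes with the shift $M_\zeta$. Such a unitary is constant, so $F_2=UF_1$ for a unitary $U$ on $\HU$.

\begin{proof}[Proof of Theorem \ref{factor}]
(b) $\Rightarrow$ (a). By \eqref{jordan} the sequence $F(n)=U^{-n}YT^n$ has vanishing $m$-th differences, so it is a polynomial of degree $<m$. Then $T^{*n}\Delta T^n=F(n)^*F(n)$ has degree $\le2m-2$. Hence $T$ is a $2m$-isometry and $\Delta(s)=F(s)^*F(s)$ on $\R$.

(a) $\Rightarrow$ (b). We first make $T$ invertible. Let $\mathcal V$ be the algebraic direct limit of $\HH$ under $T$. Its elements are pairs $(n,x)$ with $n\ge0$ and $x\in\HH$, where $(n,x)$ is identified with $(n+1,Tx)$. The map $S(n,x)=(n,Tx)$ is a linear bijection of $\mathcal V$. By \eqref{cov} and (a),
$$Q_s(n,x)=\la\Delta(s-n)x,x\ra$$
is a well defined nonnegative quadratic form on $\mathcal V$. It is a polynomial in $s$ of degree $\le2m-2$, and $Q_s(Sv)=Q_{s+1}(v)$. Let $\HK$ be the Hilbert space obtained from $\mathcal V$ and the form $\sum_{j=0}^{2m-2}Q_j$. By Lagrange interpolation every $Q_s$ is bounded on $\HK$, and hence so are $S$ and $S^{-1}$. Thus $Q_s$ is represented by an operator polynomial $A(s)\ge0$ with $A(s+1)=S^*A(s)S$.

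Write $A=F^*F$ with $F$ outer. Then $F(s)S$ is outer, because $S$ is invertible. Also $F(s+1)$ is outer, because translation is unitary on $H^2(\C_+)$ and $(s+1+i)/(s+i)$ is invertible in $H^\infty(\C_+)$. Both are factors of $A(s+1)$, so $F(s)S=UF(s+1)$ for a unitary $U$. Let $\iota x$ be the class of $(0,x)$, and set $Y=F(0)\iota$. Then $Y^*Y=\Delta$ and $YT^j=U^jF(j)\iota$. Since $\deg F<m$, this implies \eqref{jordan}.
\end{proof}

\section{Integrals of local Dirichlet integrals}

In this section $\HU=L^2(\mu,\ell^2)$, $U$ is multiplication by $w$, and $L$ denotes the backward shift. We write $\widetilde\HD$ for the set of all $f\in H^2(\HE)$ for which \eqref{norm} is finite.

\begin{lemma}\label{fibers}
Let $h\in H^2(\HU)$. Then $\int\sum_iD^m_w(h_{iw})\,d\mu(w)$ is finite if and only if $h=r+(z-U)^mg$, where $g\in H^2(\HU)$ and $r$ is a $\HU$-valued polynomial of degree $<m$. In that case $r$ and $g$ are unique, and the integral equals $\|g\|^2$.
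\end{lemma}

\begin{proof}
This follows by passing to components, once measurability is checked. By weak compactness and the uniqueness of the scalar decomposition, each set $\{(w,h)\in\T\times H^2:D^m_w(h)\le M\}$ is closed, and on it the scalar function $g$ depends weakly continuously on $(w,h)$. Hence $D^m_w(h_{iw})$ and the Taylor coefficients of $g_{iw}$ are measurable in $w$.
\end{proof}

For $f\in\widetilde\HD$ we write $pf=r_f+(z-U)^mg_f$.

\begin{lemma}\label{spaces}
$\widetilde\HD$ is a Hilbert space that contains the polynomials. On $\widetilde\HD$ and on $\HD^m(\mu,p)$ the operator $T=M_z$ is bounded, analytic and expansive, it has $\ker T^*=\HE$, and it satisfies the conditions of Theorem \ref{factor}. Both spaces are of the form $\HH(B)$ with $B(0)=0$.
\end{lemma}

\begin{proof}
The map $f\mapsto(f,g_f)$ identifies $\widetilde\HD$ isometrically with the set of pairs $(f,g)$ for which $pf-(z-U)^mg$ is a polynomial of degree $<m$. This is a closed subspace of $H^2(\HE)\oplus H^2(\HU)$. Let $Yf$ be the coefficient of $z^{m-1}$ in $r_f$. Then $Y:\widetilde\HD\to\HU$ is bounded. In the identity
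$$p\,zf=\big[zr_f-(z-U)^mYf\big]+(z-U)^m(Yf+zg_f)$$
the bracket has degree $<m$ (compare \cite[Lemma 9.3]{LGR}). Hence
\begin{equation}\label{shift}
g_{zf}=Yf+zg_f,\qquad\|zf\|^2=\|f\|^2+\|Yf\|^2.
\end{equation}
So $T$ is bounded and $\Delta=Y^*Y$. The polynomial $r_{z^jf}$ is the remainder of $z^jr_f$ upon division by $(z-U)^m$, and taking remainders commutes with $U$. Therefore $\sum_j\binom mj(-U)^{m-j}r_{z^jf}$ is the remainder of $(z-U)^mr_f$, which is zero. This proves \eqref{jordan}, and \eqref{jordan} passes to invariant subspaces.

For $e\in\HE$ we have $g_e=0$. So $e\in\widetilde\HD$ and $\la f,e\ra=\la f(0),e\ra_\HE$. Next,
$$z\big(pLf-(z-U)^mLg_f\big)=r_f-pf(0)+(z-U)^mg_f(0)$$
has degree $\le m$. Thus $g_{Lf}=Lg_f$, and $L$ is a contraction on both spaces. It follows that $\ker T^*=\HE$ and $L=(T^*T)^{-1}T^*$. Analyticity is clear. The map $V$ of Section 2 is now the identity, which proves the last assertion.
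\end{proof}

\begin{theorem}\label{model}
Let $T\in\HB(\HH)$ satisfy the conditions of Theorem \ref{factor}, let $\HE=\ker T^*$, and suppose that $[\HE]_T=\HH$. Then there are $\mu$ and $p$ such that the map
$$J\Big(\sum_nz^ne_n\Big)=\sum_nT^ne_n,$$
defined on polynomials, extends to a unitary $J:\HD^m(\mu,p)\to\HH$ with $JM_z=TJ$.
\end{theorem}

\begin{proof}
By the spectral theorem we may enlarge the space in Theorem \ref{factor}(b) and assume that $U$ is multiplication by $w$ on some $L^2(\mu,\ell^2)$. Define $Y_0=Y$ and $Y_{j+1}=Y_jT-UY_j$. Then \eqref{jordan} says that $Y_m=0$. Put
$$\rho(z)=\sum_{j=0}^{m-1}(z-U)^{m-1-j}Y_j,\qquad p(z)=\rho(z)|\HE.$$
Since $Y_j(z-T)=(z-U)Y_j-Y_{j+1}$, a telescoping sum gives
$$\rho(z)(z-T)=(z-U)^mY.$$
For an $\HE$-valued polynomial $f$ we have
$$f(z)=Jf+(z-T)\sum_{n\ge0}z^nJL^{n+1}f,$$
as one checks on monomials. We apply $\rho(z)$ and obtain
$$p(z)f(z)=\rho(z)Jf+(z-U)^m\sum_{n\ge0}z^nYJL^{n+1}f.$$
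By Lemma \ref{fibers} the integral in \eqref{norm} equals $\sum_{n\ge1}\|YJL^nf\|^2$. On the other hand, $Jf=f(0)+TJLf$ is an orthogonal sum, so
$$\|Jf\|^2=\|f(0)\|^2+\|YJLf\|^2+\|JLf\|^2.$$
Iteration shows that $\|Jf\|^2$ equals \eqref{norm}. The range of $J$ is dense by hypothesis.
\end{proof}

If $T=(M_z,\HH(B))$ and $B(0)=0$, then $J$ is the identity on polynomials. Both spaces are continuously contained in $H^2(\HE)$, so the conclusion is that $\HH(B)=\HD^m(\mu,p)$ with equality of norms.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{growth} and Theorem \ref{threshold}, $\Delta(s)\ge0$ on $\R$. A polynomial that is nonnegative on $\R$ cannot have odd degree. So if $N$ is odd, then $\beta_{N-1}(T)=0$. In either case $T$ is a $2m$-isometry. Since $\lambda_k\le(1+\lambda_1)\log(1+\lambda_k)$, condition \eqref{growth} implies \eqref{loggrowth}. By Theorem \ref{wold} we may apply Theorem \ref{model} to the analytic part of $T$. The last assertion of the theorem is established in Example \ref{sharp}.
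\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Theorems \ref{wold} and \ref{model} show that (a) implies (b). Lemma \ref{spaces} gives the converse, and it shows that every $\HD^m(\mu,p)$ occurs. Finally, Theorem \ref{wold} applied to $(M_z,\widetilde\HD)$ gives $\widetilde\HD=\HD^m(\mu,p)$.
\end{proof}

\begin{remark}\label{scalar}
Let $\HE=\C$, and let $v_{iw}\in\C^m$ be the column of coefficients of $p_{iw}$. For a polynomial $f$ the quantity $D^m_w(p_{iw}f)$ is a Hermitian form in $v_{iw}$. Its sum over $i$ therefore depends only on the matrix $\Gamma(w)=\sum_iv_{iw}v_{iw}^*$. Replacing the $v_{iw}$ by the $m$ columns of $\Gamma(w)^{1/2}$ gives \eqref{scalarnorm}.

For polynomials $f$, the operator $Y$ of Lemma \ref{spaces} is given by
\begin{equation}\label{Yformula}
(Yf)_i(w)=\frac{(p_{iw}f)^{(m-1)}(w)}{(m-1)!}.
\end{equation}
If $\Delta$ has finite rank, then its range lies in a finite dimensional $T^*$-invariant subspace \cite[Lemma 8.3]{LGR}. Hence $Y\chi(T)=0$ for a polynomial $\chi\ne0$. By \eqref{Yformula}, $p_{iw}=0$ for a.e.\ $w$ with $\chi(w)\ne0$, and \eqref{scalarnorm} reduces to \eqref{LGRnorm}.
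\end{remark}

\section{The mate}

We now prove Theorem \ref{mate}. We abbreviate $\int\sum_i\cdots\,d\mu(w)$ by $\int\cdots\,d\sigma$ and suppress the indices $i,w$. Put
$$\tilde p(z)=z^m\overline{p(1/\overline z)},\qquad\varphi(z)=\frac{\tilde p(z)}{(1-\overline wz)^m}.$$
Each $\varphi$ is in the Smirnov class, $\varphi(0)=0$, and $W=1+\int|\varphi|^2d\sigma$ a.e.\ on $\T$. The family $\varphi$ plays the role that $b/a$ plays in Sarason's theory of $\HH(b)$, see \cite{Sa}.

By \eqref{Yformula}, $Y(z^{k-1})$ is the residue of $z^{k-1}p(z)/(z-w)^m$ at $w$. Expanding at infinity we see that it equals $\overline{\hat\varphi(k)}$. Thus \eqref{shift} gives, for polynomials $f$,
\begin{equation}\label{toeplitz}
\hat g_f(n)=YL^{n+1}f=\sum_{k\ge1}\hat f(n+k)\overline{\hat\varphi(k)}.
\end{equation}

\begin{lemma}\label{det}
We have $\det T^*T=\exp\int_\T\log W\,\frac{|d\zeta|}{2\pi}$, where the left side is taken to be infinite if $\Delta$ is not of trace class.
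\end{lemma}

\begin{proof}
Let $R_n=\det(I+\Delta_\HF)$, where $\HF$ is the space of polynomials of degree $<n$. The polynomials are dense, so $R_n$ increases to $\det T^*T$. The constant $1$ is a unit vector orthogonal to all $z^k$, $k\ge1$. By \eqref{gram},
$$R_n=\frac{\Gram(1,\dots,z^n)}{\Gram(1,\dots,z^{n-1})}=\min\{\|f\|^2:f\text{ monic of degree }n\}.$$
For such $f$ let $u(z)=z^n\overline{f(1/\overline z)}$. Then $u(0)=1$, and \eqref{toeplitz} shows that $\|f\|^2$ equals
$$E_n(u)=\sum_{j=0}^n\Big(|\hat u(j)|^2+\int|\widehat{\varphi u}(j)|^2d\sigma\Big).$$
As $E_n(u)$ depends only on $\hat u(0),\dots,\hat u(n)$, the number $R_n$ is the minimum of $E_n$ over all $u\in H^2$ with $u(0)=1$. For $u\in H^2$ the functions $\varphi u$ are in the Smirnov class. Hence $E_n(u)$ increases to $E(u)=\int_\T|u|^2W\frac{|d\zeta|}{2\pi}\le\infty$.

It follows that $\lim R_n\le\inf\{E(u):u(0)=1\}$. If $\lim R_n$ is finite, then the polynomial minimizers are bounded in $H^2$. A weak limit point $u$ satisfies $u(0)=1$ and $E_j(u)\le\lim R_n$ for every $j$. Thus $\lim R_n$ equals the infimum. By Jensen's inequality the infimum is at least $\exp\int_\T\log W\frac{|d\zeta|}{2\pi}$. When that number is finite, it is attained by a multiple of the outer function with modulus $W^{-1/2}$.
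\end{proof}

\begin{lemma}\label{boundary}
We have $1-\|B\|^2\le1/W$ a.e.\ on $\T$, and equality holds a.e.\ if $\log W\in L^1(\T)$.
\end{lemma}

\begin{proof}
Let $k_\alpha(z)=(1-\overline\alpha z)^{-1}$, $\alpha\in\D$. For $v\in L^2(\sigma)$ define the polynomial $q=\int v\tilde p\,d\sigma$. By \eqref{toeplitz}, every polynomial $f$ satisfies
$$f(\alpha)=\la f,(1-q)k_\alpha\ra_{H^2}+\int\la g_f,v(1-\overline wz)^mk_\alpha\ra_{H^2}\,d\sigma.$$
We apply the Cauchy--Schwarz inequality and use that the polynomials are dense. This shows that $1-\|B(\alpha)\|^2=(1-|\alpha|^2)K^B_\alpha(\alpha)$ is at most the Poisson integral at $\alpha$ of the continuous function
$$\Theta_v(\zeta)=|1-q(\zeta)|^2+\int|v|^2|\zeta-w|^{2m}d\sigma.$$
Fix $\zeta\in\T$ such that $\mu(\{\zeta\})=0$ and $B$ has a radial limit in norm at $\zeta$. Then $1-\|B(\zeta)\|^2\le\Theta_v(\zeta)$ for every $v$. Define $W_\varepsilon$ like $W(\zeta)$, but integrating only over $|w-\zeta|>\varepsilon$. On that set let $v=W_\varepsilon^{-1}\overline{\tilde p(\zeta)}\,|\zeta-w|^{-2m}$, and let $v=0$ elsewhere. Then
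$$\Theta_v(\zeta)=W_\varepsilon^{-2}+(W_\varepsilon-1)W_\varepsilon^{-2}=1/W_\varepsilon,$$
and the inequality follows as $\varepsilon\to0$.

Now let $\log W\in L^1(\T)$, and let $a$ be outer with $|a|^2=1/W$. Almost all of the functions $a\varphi$ are in $H^2$, so by subharmonicity
$$|a(\alpha)|^2\Big(1+\int|\varphi(\alpha)|^2d\sigma\Big)\le1.$$
Since $\|z^n\|$ grows polynomially, the Taylor series of $k_\alpha$ converges in $\HH(B)$. By \eqref{toeplitz}, $g_{k_\alpha}=\overline{\varphi(\alpha)}k_\alpha$. The inequality $k_\alpha(\alpha)^2\le K^B_\alpha(\alpha)\|k_\alpha\|^2$ therefore reads
$$1\le\big(1-\|B(\alpha)\|^2\big)\Big(1+\int|\varphi(\alpha)|^2d\sigma\Big).$$
Hence $|a|^2\le1-\|B\|^2$ in $\D$, and we pass to boundary values.
\end{proof}

A mate exists exactly when $\log(1-\|B\|^2)\in L^1(\T)$. Since $W\ge1$, Theorem \ref{mate} follows from Lemmas \ref{det} and \ref{boundary}.

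\section{Two examples}

The first example completes the proof of Theorem \ref{main}.

\begin{example}\label{sharp}
Let $N\ge3$, $j=\lfloor(N-1)/2\rfloor$ and $m=\lfloor N/2\rfloor$. Let $\HH$ consist of the functions $f=r+(z-1)^jg$, with $\deg r<j$ and $g\in H^2$, for which
$$\|f\|^2=\|f\|^2_{H^2}+\sum_{k\ge0}(k+1)|\hat g(k)|^2+D^m_{-1}(f)<\infty.$$
Let $\ell(f)$ be the coefficient of $z^{j-1}$ in $r$, and let $\ell'(f)$ be the corresponding coefficient in the decomposition of order $m$ at $-1$. As in Lemma \ref{spaces}, $\HH$ is a Hilbert space, $\ell$ and $\ell'$ are bounded, and $T=M_z$ is a bounded analytic operator with $\ker T^*=\C$. Multiplication by $z$ replaces $g$ by $\ell(f)+zg$. Hence $T$ is expansive and
\begin{equation}\label{exdefect}
\la\Delta T^nf,T^nf\ra=\|g\|^2_{H^2}+\sum_{k=0}^n|\ell(z^kf)|^2+|\ell'(z^nf)|^2.
\end{equation}
By \eqref{jordan} for point masses, $\ell(z^kf)$ is a polynomial in $k$ of degree $<j$, and $(-1)^n\ell'(z^nf)$ is a polynomial in $n$ of degree $<m$. For a polynomial $f$, formula \eqref{Yformula} shows that the first has degree $j-1$ if $f(1)\ne0$, and that the second has degree $m-1$ if $f(-1)\ne0$. Thus \eqref{exdefect} is a polynomial in $n$ of degree at most $\max(2j-1,2m-2)=N-2$, with equality for $f=1$. So $T$ is a strict $N$-isometry.

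For $f=(z+1)^m$ the last term of \eqref{exdefect} vanishes, and $\la\Delta(s)f,f\ra$ has odd degree $2j-1$. It therefore takes negative values. By Lemma \ref{spaces}, $T$ has no representation as in Theorem \ref{main}, of any order.

Let $k\ge0$. The conditions $\ell(f)=\ell'(f)=0$ and $\hat g(i)=0$ for $i<k$ define a subspace of codimension at most $k+2$. On it $\la\Delta f,f\ra=\|g\|^2_{H^2}\le\|f\|^2/(k+1)$. Hence $\lambda_{k+3}\le1/(k+1)$, and
$$\prod_{k=1}^n(1+\lambda_k)\le(1+\lambda_1)^2(n-1),\qquad n\ge2.$$
For odd $N$ this also shows that \eqref{growth} is the best possible growth condition for the conclusion that a $(2m+1)$-isometry is a $2m$-isometry.
\end{example}

The second example shows that Theorem \ref{criterion} fails in infinite multiplicity, so that the hypothesis $[\HE]_T=\HH$ in Theorem \ref{model} is needed. A limit functional of the same kind appears in \cite[Proposition 3.1]{Su}.

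\begin{example}
Let $\omega(k)=\sum_{0\le i<k}i^2$. For a sequence $f=(f_n)_{n\ge1}$ in $H^2$ put $h_n=f_{n+1}-zf_n$. Let $\HH$ be the Hilbert space of all such sequences with
$$\|f\|^2=\sum_{n\ge1}n^{-3/2}\Big(\|f_n\|^2_{H^2}+\sum_{k\ge0}\omega(k)|\hat h_n(k)|^2\Big)<\infty.$$
Since $k^2\le C(1+\omega(k))$, the operator $T=M_z$ is bounded. It is an analytic $4$-isometry with
$$\la\Delta(s)f,f\ra=\sum_{n\ge1}n^{-3/2}\sum_{k\ge0}(k+s)^2|\hat h_n(k)|^2\ge0,\qquad s\in\R.$$
The range of $T$ consists of all $f\in\HH$ with $f(0)=0$. As $\omega(0)=\omega(1)=0$, its orthogonal complement consists of the sequences of constants in $\HH$. Now
$$\hat f_{n+1}(n+1)-\hat f_n(n)=\hat h_n(n+1),\qquad\sum_{n\ge1}\frac{n^{3/2}}{\omega(n+1)}<\infty.$$
By the Cauchy--Schwarz inequality $f\mapsto\lim_n\hat f_n(n)$ is a bounded functional on $\HH$. It vanishes on $T^k\ker T^*$ for every $k$, and it takes the value $1$ at $(z^n)_{n\ge1}\in\HH$. Hence $[\ker T^*]_T\ne\HH$.
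\end{example}

\end{document}
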